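\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WW}{\mathcal W}
\newcommand{\VV}{\mathcal V}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Wh}{\widehat W}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ty}[1]{\textnormal{\textsf{#1}}}
\newcommand{\si}{\overrightarrow{\mathrm{si}}}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\pr}{pr}

\title{Complete homotopy invariants for essentially local\\ translation invariant quantum walks on a chain}
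\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify gapped, translation invariant quantum walks on a chain, assuming only that the commutator with a half-space projection is compact. Earlier classifications required a continuous band structure. Ours covers all ten symmetry types and every cell dimension. In the five chiral types the familiar discrete invariants must be supplemented by exactly one stable invariant: the phase of a determinant, taken modulo bounded functions. It has uncountably many values, even in type \ty{CI}, which is trivial in the periodic table, and it can survive every regrouping of cells. Two further, unstable invariants occur for two-band walks of type \ty{AI} and four-band walks of type \ty{BDI}, and nowhere else. Completeness rests on an approximation theorem for functions of vanishing mean oscillation, which shows that the algebra of quasi-continuous functions has a one-dimensional spectrum. We also obtain formulas for the symmetry index that need no continuity, and determine which walks can be deformed into strictly local ones.
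\end{abstract}

\section{Introduction}

A topological phase is a path component in a space of physical systems, so the list of phases depends on which systems are admitted. For quantum walks on a chain one asks for unitarity, a spectral gap, a symmetry of the tenfold way, and locality. The general index theory of Cedzich et al.\ \cite{general} needs very little locality: the walk has to commute with the projection onto a half chain up to a compact operator. Under this condition, called essential locality, three discrete indices form a complete set of homotopy invariants.

The translation invariant case was taken up in \cite{source}. It is shown there that essential locality corresponds to a \emph{quasi-continuous} band structure, which may fail to be continuous. The classification in \cite{source} is then carried out for continuous bands. Its outcome is that the symmetry index is complete up to a sign, which disappears when cells are regrouped or trivial walks are added. The remaining translation invariant walks of the general theory were left unclassified, and index formulas for them were posed as a challenge. This paper settles both questions.

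First, we give the complete list of invariants (Theorem~\ref{thm:main}). Without chiral symmetry the phases are those of the continuous theory, except in one low-dimensional case. With chiral symmetry there is a continuum of further phases. They appear as soon as the jump amplitudes are allowed to decay like $1/(|x|\log|x|)$.

Second, we have to prove that the list is complete, which is the main difficulty. Quasi-continuous functions cannot be approximated uniformly by continuous ones, so there is no reduction to loops. Instead, the Brillouin zone has to be replaced by the spectrum of the algebra $QC$ of quasi-continuous functions, a large non-metrizable space. We show that this space is still one-dimensional (Theorem~\ref{thm:graph}). This is what excludes invariants such as Chern classes.

Third, we express the symmetry index through local averages of the band structure (Proposition~\ref{prop:index}), and determine what is left of the classification after adding trivial walks and regrouping cells (Proposition~\ref{prop:stable}).

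The classification applies equally to bounded, gapped, essentially local Hamiltonians $H$ with translation invariance, through the flat-band walk $i\sign H$.

\subsection{Connection to the literature}

\begin{itemize}
\item For continuous bands, the five types with non-trivial index are classified in \cite{source}, and all ten types by Gontier, Monaco and Perrin-Roussel \cite{GMP}. We take from these papers the discrete invariants and the strategy of working on half of the Brillouin zone.

\item Without translation invariance, completeness under essential locality is proved in \cite{general} for walks, and by Chung and Shapiro \cite{CS} for Hamiltonians. The paths used there break translation invariance. Our results show that in general they have to.

\item Unimodular \emph{scalar} functions in $QC$ were described by Sarason \cite{Sar73}, and their path components by Orenstein \cite{Oren}, who showed that there are uncountably many. Our stable invariant is this scalar invariant, applied to a determinant. What is new is that no other stable invariant exists, for any matrix size or symmetry, together with the list of unstable exceptions. The homotopy theory of Brezis and Nirenberg \cite{BN} concerns the same maps, but in the weaker BMO norm, in which they can be deformed into continuous ones. The operator norm of a walk is the supremum norm of its symbol.

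\item The sets that replace the momenta $0$ and $\pi$ go back to Sarason \cite{Sar77}; see also Ehrhardt and Zhou \cite{EZ}. Each is a Higson corona of a half-line, and maps from such coronas to the circle were studied by Keesling \cite{Kees}. We include the short proofs of what we need.

\item Dimension, stable rank and projective modules have been studied for $H^\infty$ and for Douglas algebras \cite{Suarez,MW,BS}. We are not aware of an earlier determination of the dimension for $QC$. Our proof borrows from coarse geometry the bottleneck property of Manning \cite{Manning}, and his idea of building a tree from the components of annuli.
\end{itemize}

\subsection{Recap of the setting}\label{sec:recap}

We follow the conventions of \cite{source}. The Hilbert space is $\ell^2(\Z)\otimes\C^n$, and $P$ projects onto the cells at $x\geq0$. An operator $W$ is \textbf{essentially local} if $[P,W]$ is compact. The symmetries are the antiunitaries $\eta$ (particle-hole) and $\tau$ (time reversal), and the unitary $\gamma$ (chiral). Either none, one or all three are present. They act in the same way in each cell, commute, and square to $\pm1$. If all are present, then $\gamma=\eta\tau$. They constrain a walk by
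\[
\eta W\eta^*=W,\qquad \tau W\tau^*=W^*,\qquad \gamma W\gamma^*=W^*.
\]

Fix the cell and the symmetry operators. We write $\WW$ for the set of translation invariant, essentially local unitaries that satisfy the symmetries and do not have $\pm1$ in their spectrum. The essential gap condition of \cite{general} gives the same set, because a finite rank projection commuting with translations is zero. \textbf{Homotopic} always means connected by a norm continuous path in $\WW$. A walk is \textbf{trivial} if it acts cell by cell.

The symmetry index $\si(W)$ of \cite{general} is a homotopy invariant, is additive over direct sums, vanishes on trivial walks, and does not change when cells are regrouped. It takes values in $\Z$ for \ty{AIII} and \ty{BDI}, in $2\Z$ for \ty{CII}, in $\Z_2$ for \ty{D}, and in $\{0,2\}\subset\Z_4$ for \ty{DIII}. For the other types it is zero.

A translation invariant walk is a convolution with matrices $W(x)$, and has the symbol $\Wh(k)=\sum_xe^{ikx}W(x)$. For a function $u$ and an interval $I$ let $u_I$ be the mean of $u$ over $I$, and put
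\[
\omega_u(\delta)=\sup_{|I|\leq\delta}\frac1{|I|}\int_I|u-u_I|.
\]
Then $u$ has \textbf{vanishing mean oscillation} (VMO) if $\omega_u(\delta)\to0$ as $\delta\to0$. The bounded, $2\pi$-periodic VMO functions form the C*-algebra $QC$ of \textbf{quasi-continuous} functions \cite{Sar75}. A translation invariant walk is essentially local iff the entries of $\Wh$ lie in $QC$ \cite[Prop.~2.2]{source}. We also need the scalar theory.

\begin{prop}[\cite{Sar73,Oren}]\label{prop:scalar}
Integer valued VMO functions are constant. Every $c\in QC$ with $|c|=1$ can be written as $c(k)=e^{i\nu k}e^{if(k)}$, with $\nu\in\Z$ and $f$ a real periodic VMO function. Here $\nu$ is unique, and $f$ is unique up to a constant in $2\pi\Z$. Two such functions are connected by a norm continuous path of such functions iff $\nu_1=\nu_2$ and $f_1-f_2$ is bounded.
\end{prop}

Let $\VV$ be the space of real periodic VMO functions modulo the bounded ones, and let $\VV_+$ and $\VV_-$ be its even and odd parts. A continuous function $a$ on $(0,\pi]$ is \textbf{slowly oscillating} if
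\[
\osc_a(t):=\sup\{|a(t_1)-a(t_2)| : t_2/2\leq t_1\leq t_2\leq t\}\longrightarrow0\qquad(t\to0).
\]
Let $\SSS$ be the space of real slowly oscillating functions modulo the bounded ones. An element of $\SSS$ is determined by the behaviour of a representative for small $t$.

\subsection{Band structure and invariants}\label{sec:inv}

Every $W\in\WW$ is homotopic to its flat-band walk $W_\flat=i\sign(\operatorname{Im}W)$. The path of \cite[Lem.~1.2]{source} stays in $\WW$, because it is given by the continuous functional calculus. Since $W\mapsto W_\flat$ is norm continuous, it suffices to classify flat-band walks. We write $\Wh_\flat=i(2Q-1)$ with a projection $Q(k)$. Its rank $r$ is constant by Proposition~\ref{prop:scalar}.

In the chiral types $n=2d$, and in the eigenbasis of $\gamma$ we have
\[
\Wh_\flat(k)=\begin{pmatrix}0&B(k)\\-B(k)^*&0\end{pmatrix},\qquad B(k)\in U(d)
\]
(see \cite[Sect.~3.2]{source}). If $\gamma^2=1$, then $\eta$ preserves the two eigenspaces. In suitable bases it acts on each as the complex conjugation $K$ or as $JK$, where $J$ is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. If $\gamma^2=-1$, then $\eta$ swaps the eigenspaces. Using its action to identify them, the particle-hole condition becomes $B(-k)=-\eta^2B(k)^T$. The resulting conditions are listed in Table~\ref{tab:main}.

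The values of a symbol at $\kappa\in\{0,\pi\}$ are not defined. We use instead the averages
\[
\av{u}_{\kappa,t}=u_{[\kappa-t,\kappa+t]} .
\]
The invariants are the following. That they are well defined is shown in Section~\ref{sec:class}.

\begin{itemize}
\item In every chiral type, write $\det B(k)=e^{i\nu k}e^{if(k)}$. This defines $\nu\in\Z$ and the class $\xi=[f]\in\VV$.
\item In type \ty{D}, put $s_\kappa=\lim_{t\to0}\pf\av{\Wh_\flat}_{\kappa,t}$, in a basis with $\eta=K$.
\item In type \ty{BDI}, put $s_0=\lim_{t\to0}\det\av{B}_{0,t}$.
\item In type \ty{DIII}, put $s=s_0s_\pi$, where $s_\kappa=\lim_{t\to0}e^{-i\av{f}_{\kappa,t}/2}\,\pf\av{B}_{\kappa,t}$.
\item In type \ty{AI} with $n=2$, $r=1$, take the eigenline for the larger eigenvalue of the real matrix $\av{Q}_{\kappa,t}$, in a basis with $\tau=K$. In type \ty{BDI} with $n=4$, take the second column of the real matrix $\av{B}_{\kappa,t}$. In both cases the angle of this direction in $\R^2$, followed continuously for small $t$, defines $\theta_\kappa\in\SSS$.
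\end{itemize}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|cc|l|l|l|}
\hline
type&$\eta^2$&$\tau^2$&condition&discrete invariants&further invariants\\\hline
\ty{A}&&&none&$0\leq r\leq n$&\\
\ty{AI}&&$+$&$Q(-k)=\tau Q(k)\tau^*$&$0\leq r\leq n$&$\theta_0,\theta_\pi\in\SSS$ if $(n,r)=(2,1)$\\
\ty{AII}&&$-$&$Q(-k)=\tau Q(k)\tau^*$&$0\leq r\leq n$, $r$ even&\\
\ty{D}&$+$&&$Q(-k)=1-\eta Q(k)\eta^*$&$s_0,s_\pi=\pm1$&\\
\ty{C}&$-$&&$Q(-k)=1-\eta Q(k)\eta^*$&&\\\hline
\ty{AIII}&&&none&$\nu\in\Z$&$\xi\in\VV$\\
\ty{BDI}&$+$&$+$&$B(-k)=\overline{B(k)}$&$\nu\in\Z$, $s_0=\pm1$&$\xi\in\VV_-$;\ $\theta_0,\theta_\pi\in\SSS$ if $n=4$\\
\ty{CII}&$-$&$-$&$B(-k)=J\overline{B(k)}J^{-1}$&$\nu\in2\Z$&$\xi\in\VV_-$\\
\ty{DIII}&$+$&$-$&$B(-k)=-B(k)^T$&$s=\pm1$&$\xi\in\VV_+$\\
\ty{CI}&$-$&$+$&$B(-k)=B(k)^T$&&$\xi\in\VV_+$\\\hline
\end{tabular}
\caption{\label{tab:main}The complete invariants. The lower five types are chiral. For continuous bands the entries of the last column vanish.}
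\end{table}

\begin{thm}\label{thm:main}
Fix a cell and symmetry operators of any of the ten types, such that $\WW$ is not empty. Two walks in $\WW$ are homotopic if and only if the invariants in Table~\ref{tab:main} agree. Every combination of the listed values occurs.
\end{thm}

\subsection{Standard example: logarithmic twists}\label{sec:example}

Let $g(k)=\log\log(10/|k|)$ for $|k|\leq\pi$, extended periodically. It is unbounded and slowly oscillating at $0$, hence VMO by Lemma~\ref{lem:ends} below. Put
\[
f_\pm(k)=g(k-1)\pm g(k+1),
\]
so that $f_+$ is even and $f_-$ is odd. Take a trivial flat-band walk $W^0$ of a chiral type, with block $B^0$. For a real VMO function $f$ of the parity required in Table~\ref{tab:main}, let $W^f$ be the walk with block
\begin{equation}\label{eq:twist}
B(k)=e^{if(k)/d}B^0 .
\end{equation}
It has the discrete invariants of $W^0$, and $\xi(W^f)=[f]$. Hence the walks $W^{\lambda f_\pm}$, $\lambda\in\R$, are pairwise non-homotopic. They all have index zero (Proposition~\ref{prop:index}), so by \cite{general} they can be connected once translation invariance is dropped.

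These walks only just miss having summable jump amplitudes. To estimate the amplitude for a long jump $x$, replace $g$ by $\min\{g,g(1/|x|)\}$. This changes the symbol in $L^1$ by at most a constant times
\[
\int_0^{1/|x|}k\,|g'(k)|\,dk=O\Bigl(\frac1{|x|\log|x|}\Bigr).
\]
The derivative of the new symbol has total variation $O(|x|/\log|x|)$. Integrating by parts twice gives $\|W^{\lambda f_\pm}(x)\|=O\bigl(1/(|x|\log|x|)\bigr)$. In particular, the commutator with $P$ is even Hilbert--Schmidt.

For an example without chiral symmetry, let $Q(k)$ project onto the vector $(\cos g(k),\sin g(k))$. This is a two-band walk of type \ty{AI} with $\theta_0=[g]\neq0$.

\section{Essential locality and the dimension of the Brillouin zone}\label{sec:dim}

We will use three elementary facts. For $I'\subset I$ we have
\begin{equation}\label{eq:means}
|u_{I'}-u_I|\leq\frac{|I|}{|I'|}\,\omega_u(|I|).
\end{equation}
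The mean of $|u-u_I|$ over $I$ is at most twice the mean of $|u-c|$, for any constant $c$. Finally, if $u$ is VMO and $\phi$ is Lipschitz, then $\phi(u)$ is VMO, and $\phi(u)_I-\phi(u_I)\to0$ uniformly as $|I|\to0$.

\subsection{The half zone and its ends}

Let $\mathcal A$ be the C*-algebra of bounded VMO functions on $[0,\pi]$, and let $Y$ be its spectrum, so that $\mathcal A=C(Y)$. By the functional calculus, a vector valued function with components in $\mathcal A$ lies almost everywhere in a closed set $N$ iff the corresponding map on $Y$ takes values in $N$. Put
\[
(\mu_0u)(t)=u_{[0,t]},\qquad(\mu_\pi u)(t)=u_{[\pi-t,\pi]}.
\]
Let $\mathcal B$ be the C*-algebra of bounded slowly oscillating functions, modulo those that tend to zero as $t\to0$.

\begin{lem}\label{lem:ends}\leavevmode
\begin{itemize}
\item[(1)] If $u$ is VMO on $[0,\pi]$, then $\mu_0u$ is slowly oscillating. If $a$ is slowly oscillating, then $a$ is VMO on $[0,\pi]$, and $(\mu_0a-a)(t)\to0$.
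\item[(2)] For $\kappa\in\{0,\pi\}$ the map $\mu_\kappa$ induces a surjective $*$-homomorphism $\mathcal A\to\mathcal B$. It is therefore the restriction to a closed set $Y_\kappa\subset Y$ with $C(Y_\kappa)\cong\mathcal B$. The sets $Y_0$ and $Y_\pi$ are non-empty, connected and disjoint.
\item[(3)] Let $u,v$ be VMO on $[0,\pi]$. The periodic function equal to $u(k)$ on $(0,\pi)$ and to $v(-k)$ on $(-\pi,0)$ is VMO iff $\mu_\kappa(u-v)(t)\to0$ for both $\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The first claim follows from \eqref{eq:means}. On $[2^{-j-1}t,2^{-j}t]$ we have $|a-a(t)|\leq(j+1)\osc_a(t)$. Summing over $j\geq0$ gives
\[
\frac1t\int_0^t|a-a(t)|\leq2\osc_a(t).
\]
This proves the last claim. It also controls the mean oscillation on short intervals $[t',t]$ with $t'\leq t/2$. If $t'>t/2$, then $|a-a(t)|\leq\osc_a(t)$ on the interval. This suffices for small $t$, and away from $0$ the function $a$ is uniformly continuous.

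(2) Multiplicativity follows from $|(uv)_I-u_Iv_I|\leq\|u\|_\infty\,\omega_v(|I|)$, and surjectivity from (1). A projection in $\mathcal B$ is represented by a continuous function with $a^2-a\to0$. Such a function converges to $0$ or to $1$, so $Y_\kappa$ is connected. The function $u(k)=k$ equals $\kappa$ on $Y_\kappa$, so the two sets are disjoint.

(3) Necessity follows from \eqref{eq:means}. For sufficiency, a short interval containing $0$ lies in an interval $[-t,t]$ of at most twice its length. There the mean deviation of the glued function from $\mu_0u(t)$ is at most $\omega_u(t)+\omega_v(t)+|\mu_0(u-v)(t)|$. The same applies at $\pi$.
\end{proof}

Put $F=Y_0\cup Y_\pi$. For bounded functions, the condition in (3) says that $u=v$ on $F$. This translates symmetry conditions into boundary conditions.

\begin{cor}\label{cor:half}
Let $N\subset\R^m$ be compact, let $\sigma$ be an affine involution of $\R^m$ preserving $N$, and let $R\subset N$ be the set of its fixed points in $N$. Restriction to $(0,\pi)$ is a homeomorphism, for the uniform topologies, from the space of quasi-continuous $N$-valued functions with $u(-k)=\sigma u(k)$ onto the space of continuous maps of pairs
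\[
(Y,F)\longrightarrow(N,R).
\]
The restriction of $u$ to $Y_\kappa$ is represented by $t\mapsto\av{u}_{\kappa,t}$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:ends}(3) with $v=\sigma u$. By \eqref{eq:means}, $\av u_{\kappa,t}-\mu_\kappa u(t)\to0$.
\end{proof}

Functions $u$ without a symmetry condition are covered as well. The function $k\mapsto(u(k),u(-k))$ is symmetric for the flip on $N\times N$, whose fixed set is the diagonal.

\subsection{Approximation by graph valued functions}

The following theorem is the analytic core of the paper.

\begin{thm}\label{thm:graph}
Let $u:[0,\pi]\to\R^m$ be a bounded VMO function, and let $\eps>0$. Then there is a VMO function $v$ with $\|u-v\|_\infty\leq13\eps$ whose values lie in a finite union of line segments.
\end{thm}

The idea is to extend $u$ to a strip by averaging. The extension is almost constant along most vertical lines. These lines cut the strip into pieces that are arranged like a tree.

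\begin{proof}
Extend $u$ to an even periodic function, which is VMO by Lemma~\ref{lem:ends}(3). Write $\omega=\omega_u$ and fix $h>0$ with $\omega(4h)<\eps/100$. On the strip $\Sigma=\R\times(0,h]$ consider the bounded continuous function
\[
U(x,t)=u_{[x-t,x+t]}.
\]

(1) \emph{Combs and arches.} Let $z=(w,t)\in\Sigma$, $I=[w-2t,w+2t]$ and $\lambda>0$ with $\lambda\geq2\omega(4t)$. Let $E$ be the set of $x\in[w-t,w+t]$ at which the centred Hardy--Littlewood maximal function of $|u-u_I|1_I$ exceeds $\lambda$. The weak type inequality gives
\begin{equation}\label{eq:weak}
|E|\leq12\,t\,\omega(4t)/\lambda .
\end{equation}
Consider the comb
\begin{equation}\label{eq:comb}
\bigl([w-t,w+t]\times\{t\}\bigr)\ \cup\ \bigl(([w-t,w+t]\setminus E)\times(0,t]\bigr).
\end{equation}
It is path connected, and $|U-u_I|\leq\lambda$ on it. On the horizontal part this follows from \eqref{eq:means}, and on the vertical parts from the definition of $E$.

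For $\lambda=\eps/3$ we get $|E|<t/2$. So there is an $a\in(w-t,w)$ such that neither $a$ nor $a+t$ lies in $E$. The arch
\[
\Pi(z)=\bigl([a,a+t]\times\{t\}\bigr)\cup\bigl(\{a,a+t\}\times(0,t]\bigr)
\]
is path connected, contains $z$, and satisfies $\diam U(\Pi(z))<\eps$. We fix one such arch for each $z$.

(2) \emph{Bottlenecks.} Let $p=(x,t_p)$ and $q=(y,t_q)$ be points of $\Sigma$ with $x\leq y$, and put
\[
T=\min\{h,\max(t_p,t_q,y-x)\}.
\]
Let $\beta$ be the path that rises from $p$ to height $T$, runs horizontally, and descends to $q$. We claim that \emph{for each $z=(w,t)\in\beta$, every path in $\Sigma$ from $p$ to $q$ meets $\Pi(z)$.}

The arch is the boundary in $\Sigma$ of the open rectangle $D=(a,a+t)\times(0,t)$. The points $p$ and $q$ cannot both lie in $D$, since otherwise $\max(t_p,t_q,y-x)<t\leq T$. So the claim holds if one of them lies in $D\cup\Pi(z)$. This is always the case when $z$ is on a vertical part of $\beta$. In the remaining case $t=T$, $x\leq w\leq y$, and neither point lies in $D\cup\Pi(z)$. Then $x<a$ and $y>a+T$. Hence $y-x>T$, which forces $T=h$. Now the leg $\{a\}\times(0,h]$ of the arch separates $p$ from $q$.

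(3) \emph{A pseudometric.} Call a path $\alpha$ in $\Sigma$ \emph{short} if $\diam U(\alpha)<\eps$. Define
\[
\rho(p,q)=\inf\sum_i\diam U(\alpha_i),
\]
where the infimum is over finite concatenations of short paths $\alpha_i$ leading from $p$ to $q$. Since $U$ is continuous, $\rho$ is a finite and continuous pseudometric. It satisfies $|U(p)-U(q)|\leq\rho(p,q)$. Any two points of one arch have distance $\rho<\eps$.

Fix $o\in\Sigma$, put $\ell=\rho(o,\cdot)$, and consider the open sets
\[
\Sigma_j=\{z\in\Sigma:|\ell(z)-j\eps|<\eps\},\qquad j=0,1,2,\dots
\]
Their components are open and path connected. We claim that
\begin{equation}\label{eq:diam}
|U(p)-U(q)|<12\eps\quad\text{whenever $p,q$ lie in the same component of $\Sigma_j$.}
\end{equation}
Choose a concatenation $\alpha_p$ from $o$ to $p$ whose sum is less than $\ell(p)+\eps$, and choose $\alpha_q$ likewise. For a point $z_1$ on $\alpha_p$, counting the short piece that contains $z_1$ twice gives
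\begin{equation}\label{eq:between}
\ell(z_1)+\rho(z_1,p)<\ell(p)+2\eps .
\end{equation}
Now let $z\in\beta$. By (2), the arch $\Pi(z)$ meets $\alpha_p\cup\alpha_q$ in a point $z_1$, say on $\alpha_p$. Since $p$ and $q$ are joined by a path in $\Sigma_j$, the arch also contains a point $z_2\in\Sigma_j$. Hence
\[
\ell(z_1)>\ell(z_2)-\eps>\ell(p)-3\eps .
\]
By \eqref{eq:between} we get $\rho(z_1,p)<5\eps$, and so $|U(z)-U(p)|<6\eps$. If $z_1$ lies on $\alpha_q$, the same holds with $q$ in place of $p$. The connected set $U(\beta)$ is thus covered by the open balls of radius $6\eps$ around $U(p)$ and $U(q)$, and it meets both. So the balls intersect, which is \eqref{eq:diam}.

(4) \emph{A partition of unity.} For each $j$ and each component $C$ of $\Sigma_j$ put
\[
\psi_{j,C}=1_C\,\bigl(1-|\ell/\eps-j|\bigr).
\]
These functions are non-negative and sum to one, and at most two of them are non-zero at any point. If $p,q$ lie on a short path $\alpha$, then
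\[
|\psi_{j,C}(p)-\psi_{j,C}(q)|\leq\diam U(\alpha)/\eps .
\]
This is clear if both points, or neither, lie in $C$. If only $p$ does, compare $p$ with a point at which $\alpha$ meets the boundary of $C$. There $|\ell/\eps-j|=1$.

Let $\Lambda\subset\R^m$ be a finite set such that every value of $U$ is within $\eps$ of $\Lambda$. By \eqref{eq:diam} we can choose $c_{j,C}\in\Lambda$ with $|U-c_{j,C}|\leq13\eps$ on $C$. Put
\[
\Phi=\sum_{j,C}\psi_{j,C}\,c_{j,C}.
\]
Then $|\Phi-U|\leq13\eps$, and $\Phi$ takes values in the union $\Gamma$ of the segments joining points of $\Lambda$. At most four terms contribute to a difference of two values of $\Phi$. So with $L=4\max_{c\in\Lambda}|c|/\eps$,
\begin{equation}\label{eq:lip}
|\Phi(p)-\Phi(q)|\leq L\diam U(\alpha)\quad\text{for $p,q$ on a short path $\alpha$.}
\end{equation}
In particular, $\Phi$ is continuous.

(5) \emph{Boundary values.} For almost every $x$ we have $U(x,t)\to u(x)$ as $t\to0$. For these $x$ the limit $v(x)=\lim_{t\to0}\Phi(x,t)$ exists by \eqref{eq:lip}. The function $v$ is measurable, takes values in $\Gamma$, and satisfies $|v-u|\leq13\eps$.

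Finally, fix $0<\lambda<\eps/2$, and let $t\leq h$ be so small that $2\omega(4t)\leq\lambda$. Paths in the comb \eqref{eq:comb} are short. Hence $|v(x)-\Phi(w,t)|\leq2L\lambda$ for almost all $x\in[w-t,w+t]\setminus E$. With \eqref{eq:weak} we obtain
\[
\frac1{2t}\int_{w-t}^{w+t}|v-\Phi(w,t)|\leq2L\lambda+12\,\|\Phi\|_\infty\,\omega(4t)/\lambda,
\]
uniformly in $w$. Letting first $t\to0$ and then $\lambda\to0$ shows that $v$ is VMO.
\end{proof}

The next consequence is not needed below, but explains the theorem.

\begin{cor}
The spectrum of $QC$ has covering dimension one. The invertible elements are dense in $QC$.
\end{cor}

\begin{proof}
Take an open cover of $Y$ by $m$ sets, and a subordinate partition of unity $u:Y\to\R^m$. Approximate $u$ to within $1/(3m)$ by a map $v$ into a finite graph. The sets $\{v_i>1/(2m)\}$ refine the cover. They are pulled back from an open cover of the compact set $v(Y)$, which has dimension at most one. Hence $\dim Y\leq1$.

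By Lemma~\ref{lem:ends}(3), the spectrum of $QC$ consists of two copies of $Y$ glued along $F$. The sum theorem for closed subsets \cite[Thm.~7.2.1]{Eng} bounds its dimension by one. It is connected by Proposition~\ref{prop:scalar} and is not a point, so its dimension is not zero. For compact $X$ with $\dim X\leq1$, the invertibles are dense in $C(X)$ \cite[Prop.~1.7]{Rieffel}.
\end{proof}

\subsection{Extending maps and homotopies}

From now on, manifolds are smooth compact submanifolds of a Euclidean space, without boundary. ``Simply connected'' includes connected.

\begin{lem}\label{lem:extend}
Let $N\subset\R^m$ be a simply connected manifold, and let $A\subset Y\times[0,1]$ be closed. Then every continuous map $G:A\to N$ extends to a continuous map $Y\times[0,1]\to N$.
\end{lem}

\begin{proof}
Choose $\delta>0$ such that the nearest point retraction $\pr$ onto $N$ is defined and continuous on the $3\delta$-neighbourhood of $N$. By Tietze's theorem, extend $G$ to a map $\widetilde G:Y\times[0,1]\to\R^m$. This map is within $\delta/2$ of the piecewise linear interpolation, in the second variable, of finitely many maps $u_0,\dots,u_l:Y\to\R^m$. Apply Theorem~\ref{thm:graph} to $(u_0,\dots,u_l)$. We obtain a finite graph $\Gamma$ and continuous maps
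\[
Y\times[0,1]\xrightarrow{\ a\ }\Gamma\times[0,1]\xrightarrow{\ b\ }\R^m
\qquad\text{with}\qquad|\widetilde G-b\circ a|<\delta .
\]

Triangulate $\Gamma\times[0,1]$ so finely that $b$ varies by less than $\delta$ on each simplex. On the subcomplex formed by the closed simplices meeting $a(A)$, the map $\pr\circ b$ is defined. Since $N$ is simply connected and the complex has dimension at most two, this map extends, skeleton by skeleton, to $b':\Gamma\times[0,1]\to N$. On $A$ we have $|G-b'\circ a|\leq2\delta$. Extend this difference to a map $e:Y\times[0,1]\to\R^m$ with $|e|\leq2\delta$. Then $\pr(b'\circ a+e)$ is the required extension.
\end{proof}

\begin{lem}\label{lem:corona}
Let $R$ be a connected manifold, and let $\kappa\in\{0,\pi\}$.
\begin{itemize}
\item[(1)] If $\pi_1(R)$ is finite, then all maps $Y_\kappa\to R$ are homotopic.
\item[(2)] If $R$ is the unit circle, then every map $Y_\kappa\to R$ is represented by $e^{i\theta(t)}$ with $\theta$ real and slowly oscillating. The class $[\theta]$ gives a bijection between the homotopy classes and $\SSS$.
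\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ends}(2), a map $G:Y_\kappa\to R$ is represented by a slowly oscillating function $a$ whose distance from $R$ tends to zero. Retracting onto $R$ for small $t$, and keeping $a$ constant for larger $t$, we may assume that $a$ takes values in $R$. Lift $a$ to a path $\tilde a$ in the universal cover $\widetilde R$. As $R$ is compact, all balls of some fixed radius are covered evenly and isometrically. So $\tilde a$ is slowly oscillating too.

(1) Here $\widetilde R$ is compact. After embedding it in a Euclidean space, $\tilde a$ represents a lift $Y_\kappa\to\widetilde R$ of $G$. This lift is homotopic to a constant, by Lemma~\ref{lem:extend} with $A=Y_\kappa\times\{0,1\}$. Hence so is $G$.

(2) Here $\tilde a=\theta$, and every slowly oscillating $\theta$ can occur. Two maps from a compact space to the circle are homotopic iff their quotient is $e^{ib}$ with $b$ real and continuous. In our case this means that $\theta_1-\theta_2-b$ converges to a multiple of $2\pi$ for some bounded slowly oscillating $b$. That is possible iff $\theta_1-\theta_2$ is bounded.
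\end{proof}

\begin{prop}\label{prop:pairs}
Let $N$ be a simply connected manifold, and let $R\subset N$ be a non-empty compact submanifold.
\begin{itemize}
\item[(1)] If each component of $R$ has finite fundamental group, then maps of pairs $(Y,F)\to(N,R)$ are classified up to homotopy by the two components of $R$ that contain the images of $Y_0$ and $Y_\pi$.
\item[(2)] If $R$ is a circle, then they are classified by the classes $\theta_0,\theta_\pi\in\SSS$ of their restrictions to $Y_0$ and $Y_\pi$.
\end{itemize}
In both cases all values occur.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:extend}, every map $F\to R$ extends to a map $Y\to N$. Suppose that two maps of pairs have restrictions to $F$ that are homotopic in $R$. Together with this homotopy they define a map on
\[
A=(Y\times\{0,1\})\cup(F\times[0,1]).
\]
Its extension is a homotopy of maps of pairs. So restriction to $F$ is a bijection on homotopy classes. Since $Y_0$ and $Y_\pi$ are connected and disjoint, Lemma~\ref{lem:corona} gives the result.
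\end{proof}

\section{Homotopy classification}\label{sec:class}

We now prove Theorem~\ref{thm:main}. By Corollary~\ref{cor:half}, flat-band walks are maps of pairs on $(Y,F)$. Since $Y$ is compact, norm continuous paths of walks are the same as homotopies of such maps. If a polynomial in the entries of a symbol $u$ is constant on $Y_\kappa$, then the same polynomial in $\av u_{\kappa,t}$ converges to that constant. This will give the limits in Section~\ref{sec:inv}. We write $Sp(m)\subset U(2m)$ for the compact symplectic group.

\subsection{Walks without chiral symmetry}

\begin{prop}
Theorem~\ref{thm:main} holds for the types \ty{A}, \ty{AI}, \ty{AII}, \ty{D} and \ty{C}.
\end{prop}

\begin{proof}
The rank $r$ is a homotopy invariant. For fixed $r$ the projection $Q$ takes values in the Grassmannian $Gr_r(\C^n)$, which is simply connected. In types \ty{D} and \ty{C} the symmetry forces $n=2r$. We apply Proposition~\ref{prop:pairs} and only have to identify the fixed set $R$.
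\begin{itemize}
\item Type \ty{A}: $R$ is the diagonal in the product of two Grassmannians. It is simply connected, so there is one class.
\item Type \ty{AII}: $R$ is empty for odd $r$, so odd ranks do not occur. For even $r$ it is a quaternionic Grassmannian, which is simply connected.
\item Type \ty{C}: $R=Sp(r)/U(r)$ is simply connected.
\item Type \ty{D}: in terms of $\Wh_\flat$, $R$ is the set of real antisymmetric orthogonal matrices. It has two components, labelled by the Pfaffian. Each is a copy of the simply connected space $SO(2r)/U(r)$. The labels for $Y_0$ and $Y_\pi$ are $s_0$ and $s_\pi$.
\item Type \ty{AI}: $R=Gr_r(\R^n)$ is connected, and its fundamental group is finite unless $(n,r)=(2,1)$. In that case $R$ is a circle, parametrized by twice the angle of the line. The factor two is immaterial, as $\SSS$ is a real vector space. This gives $\theta_0$ and $\theta_\pi$.\qedhere
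\end{itemize}
\end{proof}

\subsection{Symmetry types \ty{AIII}, \ty{BDI} and \ty{CII}}

The group $U(d)$ is not simply connected, so we first split off the determinant.

\begin{prop}
Theorem~\ref{thm:main} holds for the types \ty{AIII}, \ty{BDI} and \ty{CII}.
\end{prop}

\begin{proof}
Write
\begin{equation}\label{eq:split}
B=B'\diag(c,1,\dots,1),\qquad c=\det B,\quad B'\in SU(d).
\end{equation}
For \ty{AIII} we do this on the whole circle. Then $B'$ and $c$ are arbitrary quasi-continuous functions with values in $SU(d)$ and $U(1)$. All $B'$ are homotopic, by Proposition~\ref{prop:pairs} for the diagonal in $SU(d)\times SU(d)$. The functions $c$ are classified by $(\nu,\xi)$ according to Proposition~\ref{prop:scalar}.

For the other two types we use \eqref{eq:split} on $Y$. The boundary condition for $B$ on $F$ is $B\in O(d)$ for \ty{BDI}, and $B\in Sp(d/2)$ for \ty{CII}. It is equivalent to the separate conditions
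\[
B'\in SO(d),\ \ c=\pm1\quad(\ty{BDI}),\qquad\qquad B'\in Sp(d/2),\ \ c=1\quad(\ty{CII}).
\]
The space of flat-band walks is therefore the product of the space of all such $B'$ and the space of all such $c$.

Consider $B'$ first. The groups $Sp(d/2)$ and $SO(d)$ are connected and have finite fundamental groups, with the sole exception of $SO(2)$. By Proposition~\ref{prop:pairs} there is one class, except for \ty{BDI} with $d=2$. In that case the classes are labelled by the rotation angles of $B'$ on $Y_0$ and $Y_\pi$. These are $\theta_0$ and $\theta_\pi$, because $B'$ and $B$ have the same second column.

On the circle, $c=e^{i\nu k}e^{if}$ satisfies $c(-k)=\overline{c(k)}$. So $f(k)+f(-k)$ is a VMO function with values in $2\pi\Z$, and hence constant. After subtracting a multiple of $\pi$ from $f$, we have
\[
c(k)=\pm e^{i\nu k}e^{if(k)}\qquad\text{with $f$ odd.}
\]
Since $\av f_{\kappa,t}=0$, we get $\av{e^{if}}_{\kappa,t}\to1$. Thus the sign is the value $s_0$ of $c$ on $Y_0$, and the value on $Y_\pi$ is $(-1)^\nu s_0$. For \ty{BDI} all triples $(\nu,s_0,\xi)$ with $\xi\in\VV_-$ occur. For \ty{CII} exactly those with $s_0=1$ and $\nu$ even occur.

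These data are homotopy invariants, by Proposition~\ref{prop:scalar} and the continuity of restriction to $Y_0$. If they agree for $c_1$ and $c_2$, then $f_1-f_2$ is odd and bounded. Linear interpolation between $f_1$ and $f_2$ then gives a norm continuous path that respects the boundary conditions.
\end{proof}

Together with type \ty{A}, the case \ty{AIII} also shows that $K_0(QC)=\Z$ and $K_1(QC)=\Z\oplus\VV$.

\subsection{Symmetry types \ty{DIII} and \ty{CI}}

For these types the splitting \eqref{eq:split} does not respect the symmetry. We divide by a scalar instead, which leaves an ambiguity of sign in the Pfaffian.

\begin{prop}
Theorem~\ref{thm:main} holds for the types \ty{DIII} and \ty{CI}.
\end{prop}

\begin{proof}
Let $R$ be the set of antisymmetric (\ty{DIII}) or symmetric (\ty{CI}) matrices in $SU(d)$. In type \ty{DIII} the dimension $d$ is even, since $B$ is antisymmetric and unitary on $F$. The determinant of $B$ is an even function in both types. By the uniqueness in Proposition~\ref{prop:scalar}, $\nu=0$ and $f(k)-f(-k)$ is constant. Being odd, this constant vanishes. So $\xi\in\VV_+$, and
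\[
B'=e^{-if/d}B
\]
is quasi-continuous, has determinant one, and obeys the same symmetry as $B$. It is a map of pairs $(Y,F)\to(SU(d),R)$.

A symmetric unitary can be written as $OO^T$, and an antisymmetric one as $OJO^T$, with $O$ unitary. For \ty{CI} it follows that $R\cong SU(d)/SO(d)$. For \ty{DIII} it follows that $R$ consists of two copies of $SU(d)/Sp(d/2)$, labelled by the Pfaffian. These quotients are simply connected, because the subgroups are connected. By Proposition~\ref{prop:pairs}, all $B'$ are homotopic in type \ty{CI}. In type \ty{DIII} they are classified by the values of $\pf B'$ on $Y_0$ and $Y_\pi$. These are $s_0$ and $s_\pi$, because
\[
\av{B'}_{\kappa,t}-e^{-i\av f_{\kappa,t}/d}\av B_{\kappa,t}\longrightarrow0 .
\]

Replacing $f$ by $f+2\pi$ multiplies $\pf B'$ by $(e^{-2\pi i/d})^{d/2}=-1$. So $s=s_0s_\pi$ depends only on $B$. If two blocks $B$ are close in norm, their phases $f$ can be chosen uniformly close, and then the $B'$ are close. Hence $s$ and $\xi$ are homotopy invariants. All values occur, since $B'$ and the even function $f$ can be prescribed independently.

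Conversely, let $B_1$ and $B_2$ have the same invariants, so that $f_1-f_2$ is bounded. In type \ty{DIII}, add $2\pi$ to $f_2$ if necessary, so that $s_0$ and $s_\pi$ agree separately. Then there is a path $B'_t$, $t\in[1,2]$, from $B_1'$ to $B_2'$. The blocks
\[
e^{if_1/d}\,e^{i(t-1)(f_2-f_1)/d}\,B'_t
\]
form a norm continuous symmetric path from $B_1$ to $B_2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Index formulas and dependence on the cell structure}

\subsection{Strictly local representatives}

A walk is strictly local if only finitely many $W(x)$ are non-zero.

\begin{cor}\label{cor:local}
For $W\in\WW$ the following are equivalent:
\begin{itemize}
\item[(1)] $W$ is homotopic to a strictly local walk.
\item[(2)] $W$ is homotopic to a walk with continuous bands.
\item[(3)] The invariants in the last column of Table~\ref{tab:main} vanish.
\end{itemize}
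Moreover, every combination of discrete invariants is realized by a strictly local walk.
\end{cor}

\begin{proof}
Clearly (1) implies (2). For continuous bands the phase $f$ is continuous and the averages converge, so (2) implies (3). By Theorem~\ref{thm:main}, the last claim shows that (3) implies (1).

For that claim, trivial walks suffice in types \ty{A}, \ty{AI}, \ty{AII}, \ty{C} and \ty{CI}, and for $s=1$ in type \ty{DIII}. In the other cases take the direct sum of a trivial walk and the walk with block
\[
\pm e^{i\nu k}\ \ (\ty{AIII},\ty{BDI}),\qquad
e^{i\nu k/2}\,1_2\ \ (\ty{CII}),\qquad
\begin{pmatrix}0&-e^{-ik}\\e^{ik}&0\end{pmatrix}\ \ (\ty{DIII}).
\]
The \ty{BDI} walks with $\nu\in\{0,1\}$, regarded as walks of type \ty{D}, give all four pairs $(s_0,s_\pi)$.
\end{proof}

\subsection{Index formulas}

Under direct sums, $r$, $\nu$ and $\xi$ add and the signs multiply. If $n$ is a multiple of three, the invariants $\theta_\kappa$ are absent. We will use this to apply Theorem~\ref{thm:main} to threefold sums.

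\begin{prop}\label{prop:index}
For every $W\in\WW$,
\[
\si(W)=\nu\quad(\ty{AIII},\ty{BDI},\ty{CII}),\qquad
(-1)^{\si(W)}=s_0s_\pi\quad(\ty{D}),\qquad
(-1)^{\si(W)/2}=s\quad(\ty{DIII}).
\]
Here $\nu$ is the winding number of $k\mapsto\det B_{[k-t,k+t]}$ for all sufficiently small $t$.
\end{prop}

The first formula can also be read off from the index theory of Toeplitz operators, as indicated in \cite[Sect.~2.2]{source}. The proof below treats all types together.

\begin{proof}
For continuous bands the first two formulas are \cite[Props.~3.9 and 3.3]{source}. For \ty{DIII}, \cite[Prop.~3.15]{source} says that $\si(W)/2$ is the parity of the winding number of $\det B$ along $[0,\pi]$, closed up by a path of invertible antisymmetric matrices. Along the first part the phase of the determinant changes by $f(\pi)-f(0)$. Along the closing path the Pfaffian goes from $s_\pi e^{if(\pi)/2}$ to $s_0e^{if(0)/2}$. So the phase of its square changes by $f(0)-f(\pi)+2\pi j$, with $(-1)^j=s$. The winding number is $j$, which is the third formula.

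In type \ty{D} every walk is homotopic to one with continuous bands, and we are done. In the chiral types, consider the twisted walks \eqref{eq:twist}. By Theorem~\ref{thm:main},
\[
W^f\oplus W^0\oplus W^0\quad\text{is homotopic to}\quad W^{f/2}\oplus W^{f/2}\oplus W^0 .
\]
Hence $\si(W^f)=2^j\,\si(W^{f/2^j})$ for all $j$. In each of the index groups this forces $\si(W^f)=0$.

Given $W$, choose $f$ of the appropriate parity with $[f]=\xi(W)$, and a strictly local walk $W^c$ with the discrete invariants of $W$. Then $W\oplus W^0\oplus W^0$ is homotopic to $W^c\oplus W^f\oplus W^0$. So $\si(W)=\si(W^c)$, and the formulas carry over.

Finally, $\det B_{[k-t,k+t]}-e^{i\nu k}\exp(if_{[k-t,k+t]})\to0$ uniformly in $k$, and the averaged phase is continuous and periodic. This gives the description of $\nu$.
\end{proof}

\subsection{Adding trivial walks and regrouping}

Call $W_1,W_2\in\WW$ \textbf{stably homotopic} if $W_1\oplus W_1^0$ and $W_2\oplus W_2^0$ are homotopic for some trivial walks $W_1^0,W_2^0$ of the same type on a common auxiliary cell. Let $W^{(p)}$ be the walk obtained by merging groups of $p$ consecutive cells. Its homotopies need only be invariant under shifts by $p$ sites. The map
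\[
(T_pf)(k)=\sum_{j=0}^{p-1}f(k_j),\qquad k_j=\frac{k+2\pi j}p,
\]
preserves periodic VMO functions and bounded functions, so it acts on $\VV$. For types without chiral symmetry we set $\xi=0$.

\begin{prop}\label{prop:stable}
Let $W_1,W_2\in\WW$ and $p\geq1$. Then $W_1^{(p)}$ and $W_2^{(p)}$ are stably homotopic if and only if
\[
\si(W_1)=\si(W_2)\qquad\text{and}\qquad T_p\,\xi(W_1)=T_p\,\xi(W_2).
\]
\end{prop}

\begin{proof}
Let first $p=1$. The conditions are necessary, because $\si$ and $\xi$ are additive and vanish on trivial walks. Conversely, fix $y\in Y_0$. The value of the flat-band symbol of $W_i$ at $y$ satisfies the symmetries, and so defines a trivial walk $W_i^y$. Compare
\[
W_1\oplus W_2^y\oplus W_1^y\qquad\text{and}\qquad W_2\oplus W_1^y\oplus W_1^y .
\]
By construction they have the same rank $r$, and in types \ty{D} and \ty{BDI} the same sign $s_0$. Given these, the remaining discrete invariants are determined by $\si$, by Proposition~\ref{prop:index}. The invariants $\xi$ agree as well. So the two sums are homotopic by Theorem~\ref{thm:main}.

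For general $p$, splitting the Fourier series according to residues modulo $p$ gives
\[
\widehat{W^{(p)}}(k)=H(k)\Bigl(\bigoplus_{j=0}^{p-1}\Wh(k_j)\Bigr)H(k)^*,\qquad H(k)_{aj}=p^{-1/2}e^{-iak_j}\,1_n ,
\]
where $0\leq a<p$ is the position inside the merged cell. The unitary $H(k)$ acts in the same way on both eigenspaces of $\gamma$. Hence $\det B^{(p)}(k)=\prod_j\det B(k_j)$, and so $\xi(W^{(p)})=T_p\,\xi(W)$. As regrouping preserves $\si$, the claim follows from the case $p=1$.
\end{proof}

For continuous bands this recovers the statement of \cite{source} that the index is stably complete. For essentially local walks that statement remains true precisely in the five types without chiral symmetry.

\begin{cor}
In every chiral type and for every non-zero admissible cell, there is a continuum of walks in $\WW$ with index zero, no two of which become homotopic after any regrouping and addition of trivial walks.
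\end{cor}

\begin{proof}
Take the walks $W^{\lambda f_\pm}$ of Section~\ref{sec:example}. The two singularities of $T_pf_\pm$ lie at $k\equiv p$ and $k\equiv-p$ modulo $2\pi$. These points are distinct because $\pi$ is irrational. Near each of them exactly one term of the sum is unbounded. So $T_p[f_\pm]\neq0$ for all $p$, and Proposition~\ref{prop:stable} applies.
\end{proof}

\section{Summary and Outlook}

We have classified the translation invariant walks of all ten symmetry types under essential locality alone. The discrete invariants of the continuous theory persist, and are computed from local averages of the symbol. The only additional stable invariant is the phase of the chiral determinant modulo bounded functions. The only additional unstable invariants are the angles $\theta_0,\theta_\pi$ in two low-dimensional cases. Together they are the exact obstruction to deforming a walk into a strictly local one while keeping translation invariance.

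The proof of Theorem~\ref{thm:graph} is specific to a chain, since it uses that an arch separates a strip. For lattices of higher dimension one would first have to choose a notion of essential locality, and then determine the dimension of the spectrum of the resulting symbol algebra. We leave this open.

\begin{thebibliography}{99}

\bibitem{general} C.~Cedzich, T.~Geib, F.~A.~Gr\"unbaum, C.~Stahl, L.~Vel\'azquez, A.~H.~Werner and R.~F.~Werner, \emph{The topological classification of one-dimensional symmetric quantum walks}, Ann. Henri Poincar\'e \textbf{19} (2018), 325--383; arXiv:1611.04439.

\bibitem{source} C.~Cedzich, T.~Geib, C.~Stahl, L.~Vel\'azquez, A.~H.~Werner and R.~F.~Werner, \emph{Complete homotopy invariants for translation invariant symmetric quantum walks on a chain}, Quantum \textbf{2} (2018), 95; arXiv:1804.04520.

\bibitem{GMP} D.~Gontier, D.~Monaco and S.~Perrin-Roussel, \emph{Symmetric Fermi projections and Kitaev's table: topological phases of matter in low dimensions}, arXiv:2201.01576.

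\bibitem{CS} J.-H.~Chung and J.~Shapiro, \emph{Topological classification of insulators: I. Non-interacting spectrally-gapped one-dimensional systems}, arXiv:2306.00268.

\bibitem{Sar73} D.~Sarason, \emph{Algebras of functions on the unit circle}, Bull. Amer. Math. Soc. \textbf{79} (1973), 286--299.

\bibitem{Oren} A.~Orenstein, \emph{Fredholm operators in the Toeplitz algebra $\mathcal I(QC)$}, arXiv:1409.2791.

\bibitem{BN} H.~Brezis and L.~Nirenberg, \emph{Degree theory and BMO. I. Compact manifolds without boundaries}, Selecta Math. (N.S.) \textbf{1} (1995), 197--263.

\bibitem{Sar77} D.~Sarason, \emph{Toeplitz operators with piecewise quasicontinuous symbols}, Indiana Univ. Math. J. \textbf{26} (1977), 817--838.

\bibitem{EZ} T.~Ehrhardt and Z.~Zhou, \emph{On the maximal ideal space of even quasicontinuous functions on the unit circle}, arXiv:1712.01389.

\bibitem{Kees} J.~Keesling, \emph{The one-dimensional \v Cech cohomology of the Higson compactification and its corona}, Topology Proc. \textbf{19} (1994), 129--148.

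\bibitem{Suarez} F.~D.~Su\'arez, \emph{\v Cech cohomology and covering dimension for the $H^\infty$ maximal ideal space}, J. Funct. Anal. \textbf{123} (1994), 233--263.

\bibitem{MW} R.~Mortini and B.~D.~Wick, \emph{Spectral characteristics and stable ranks for the Sarason algebra $H^\infty+C$}, arXiv:0906.1913.

\bibitem{BS} A.~Brudnyi and A.~Sasane, \emph{Projective freeness and Hermiteness of complex function algebras}, arXiv:2208.04901.

\bibitem{Manning} J.~F.~Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. \textbf{9} (2005), 1147--1185.

\bibitem{Sar75} D.~Sarason, \emph{Functions of vanishing mean oscillation}, Trans. Amer. Math. Soc. \textbf{207} (1975), 391--405.

\bibitem{Eng} R.~Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{Rieffel} M.~A.~Rieffel, \emph{Dimension and stable rank in the K-theory of C*-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

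\end{thebibliography}

\end{document}
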